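\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rlin}{R^{\star}_{\mathrm{lin}}}

\begin{document}
\title{The Optimal Load of Multiaccess Coded Caching with Many Users under Linear Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiaccess coded caching system of Hachem et al., in which a server with $N$ files broadcasts to $K\le N$ users, and each user reads $L\ge2$ consecutive cache-nodes of size $M$ on a cycle. For many users, the best known load is up to twice the best known lower bound under uncoded placement. We show that the optimum under linear placement lies between the two, and we locate it. For each $\ell\in\{0,\ldots,2L-3\}$, with $R=\frac{\ell(\ell+1)}{2(L-1)}$ and $N/M=L+\ell+R$, the optimal load tends to exactly $R$ as $K\to\infty$. Between these points it is determined to within $\frac{1}{8(L-1)}$ of a file, and at every memory ratio to within a factor of $9/8$. For large $L$ and $\gamma=LM/N>1/5$ the tradeoff is an arc of a circle, $R\sim\frac NM\big(1-\sqrt{\gamma(2-\gamma)}\big)$. The scheme works for every $K\geq 3N/M$. It turns the shared link into one private link per cache-node and aligns the requests of neighbouring users over these links. The converse allows linear coding within and across files in the placement, and arbitrary delivery.
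\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{cache} that is filled while a network is idle reduces the traffic that has to be carried when the network is busy. Maddah-Ali and Niesen (MN) \cite{MN} showed that caches also create multicast opportunities among users who want different files. In their model a server with $N$ files broadcasts to $K$ users, each owning a cache of $M$ files. The worst-case broadcast length, measured in files, is called the \emph{load}. The MN scheme has load $\frac{K-t}{t+1}$ when $t=KM/N$ is an integer. This tends to $N/M-1$ as $K$ grows, so a bounded broadcast serves any number of users. For $N\geq K$ the scheme is optimal under uncoded placement \cite{WTP,YMA}, and it is within a factor of about $2$ of the unrestricted optimum \cite{YMA2}.

\subsection{Multiaccess caching}
When the caches sit at access points, a user can reach several of them, and neighbouring users reach nearly the same ones. Hachem, Karamchandani and Diggavi \cite{HKD} modelled this by $K$ cache-nodes and $K$ users on a cycle, each user reading $L$ consecutive cache-nodes. The basic question about this model is how much the overlapping access is worth, that is, what replaces the MN load when $L>1$.

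The load $\frac{K-tL}{t+1}$ was obtained in \cite{HKD} for $L\mid K$. Cheng, Wan, Liang, Zhang and Caire \cite{CWLZC} obtained it for all $K$ by transforming shared-link schemes, and their paper is our starting point. Lower loads for various parameters appear in \cite{SPE,RK,RK2}, and lower bounds in \cite{HKD,RK,NR}. Coding across files in the placement was used in \cite{NR2,CLK} for caches smaller than one file.

The closest work is that of Wan, Wei, Cheng and Caire \cite{WWCC}. They found the optimal delivery for the uncoded placement used in \cite{RK,CWLZC,RK2}, and proved that it is within a factor of $2$ of the optimum over uncoded placements. For many users the gap between their two bounds does reach $2$. Thus the leading term of the optimal load has remained unknown.

\subsection{Contribution and paper organization}
We fix $L$ and $M/N$ and let $K$ grow. We allow every linear placement, which includes uncoded placement, MDS-coded placement and linear coding across files.
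\begin{itemize}
\item We give a scheme whose load does not depend on $K$ (Theorem~\ref{th-ach}). It improves on \cite{WWCC} by a factor that can be arbitrarily close to $2$.
\item We prove a converse for linear placement with arbitrary delivery (Theorem~\ref{th-con}).
\item The two bounds coincide at all $2L-2$ corner points with $N/M\le 5L-6$, and they are within a factor of $9/8$ everywhere (Theorem~\ref{th-opt}). For large $L$ they give the exact limiting tradeoff on four fifths of the memory range (Corollary~\ref{cor-circle}).
\end{itemize}
We do not determine the exact load for $N/M>5L-6$. Against nonlinear placements we have only the weaker guarantee of Proposition~\ref{pro-general}.

Section~\ref{sec-model} gives the model and earlier results, and Section~\ref{sec-main} states ours. Section~\ref{sec-scheme} constructs the scheme, Section~\ref{sec-small} extends it to small caches, and Section~\ref{sec-conclusion} concludes. The converse and the comparison of the bounds are proved in the Appendices.

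\subsection*{Notations}
\begin{itemize}
\item $[a:b]=\{a,\ldots,b\}$, $[b]=[1:b]$ and $x^+=\max\{x,0\}$. Indices of users and cache-nodes are read modulo $K$.
\item $[\mathbf A;\mathbf B]$ is the matrix $\mathbf A$ stacked on top of $\mathbf B$.
\item Throughout, $L\geq2$, $0<M\le N/L$, and
\begin{align*}
\nu=N/M,\qquad g=\nu-L,\qquad \lambda=L-1.
\end{align*}
If a cache-node holds one unit of each file, then a file has $\nu$ units and a user lacks at least $g$ of them.
\end{itemize}

\section{System Model and Related Works}\label{sec-model}
\subsection{Multiaccess coded caching model}
In the $(K,L,M,N)$ problem the server holds $N\geq K$ independent files $W_1,\ldots,W_N$, each uniform on $\mathbb F_q^F$. Entropies are in $q$-ary units. User $k\in[K]$ reads the cache-nodes $[k:k+\lambda]$ at no cost. A scheme has two phases.
\begin{itemize}
\item Placement phase: cache-node $i$ stores a function $Z_i$ of the files, of at most $MF$ symbols. The placement is \emph{linear} if every $Z_i$ is an $\mathbb F_q$-linear function of $(W_1,\ldots,W_N)$.
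\item Delivery phase: the request vector $\mathbf d=(d_1,\ldots,d_K)\in[N]^K$ is announced. The server broadcasts an arbitrary function $X_{\mathbf d}$ of the files, of at most $RF$ symbols. Each user $k$ must recover $W_{d_k}$ from $X_{\mathbf d}$ and $Z_k,\ldots,Z_{k+\lambda}$.
\end{itemize}
Let $R^\star$ be the infimum of the load $R$ over all $q$, $F$ and all schemes. Let $\Rlin$ be the infimum over schemes with linear placement.

\subsection{Known results}
The next two lemmas are used only for comparison.
\begin{lemma}[\cite{HKD,CWLZC}]\rm\label{le-CWLZC}
For $t=KM/N\in[\lfloor K/L\rfloor]$, the load $R_{\rm CWLZC}=\frac{K-tL}{t+1}=\frac{t}{t+1}\,g$ is achievable.\hfill$\square$
\end{lemma}
\begin{lemma}[\cite{WWCC}]\rm\label{le-WWCC}
For $t=KM/N\in[\lfloor K/L\rfloor]$, the load
\begin{align*}
R_{\rm WWCC}=\frac{(K-tL)(K-tL+t)}{K(t+1)}=\frac{t}{t+1}\cdot\frac{g(g+1)}{\nu}
\end{align*}
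is achievable, and every scheme with uncoded placement has load at least
\begin{align}
\Phi(\nu)=\frac1\nu\sum_{i\geq0}(g-i)^+\ \geq\ \frac{g(g+1)}{2\nu}.\label{eq-Phi}
\end{align}
\hfill$\square$
\end{lemma}

\section{Main Results}\label{sec-main}
\subsection{Main results and performance analysis}
Let $R_1(\nu)$, $\nu\geq L$, be the piecewise linear function of $\nu$ with the corner points
\begin{align}
(\nu,R_1)&=\left(L+\ell+\frac{\ell(\ell+1)}{2(L-1)},\ \frac{\ell(\ell+1)}{2(L-1)}\right),&&\ell\in[0:2L-3],\label{eq-corner}\\
(\nu,R_1)&=\Big(2^p(5L-6),\ 2^p(5L-6)-(p+3)(L-1)\Big),&&p=0,1,2,\ldots\label{eq-dyadic}
\end{align}
The last point of \eqref{eq-corner} is the first point of \eqref{eq-dyadic}.

\begin{theorem}\rm\label{th-ach}
For the $(K,L,M,N)$ problem with $K\geq3N/M$, we have $\Rlin\le R_1(N/M)$.\hfill$\square$
\end{theorem}

\begin{theorem}\rm\label{th-con}
Fix $L$ and $\nu=N/M$. As $K\to\infty$, uniformly in $N\geq K$, we have $\Rlin\geq R_2(\nu)-o(1)$, where
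\begin{align}
R_2(\nu)=\max\left\{\frac{\nu}{L}-1,\ \ \nu-\frac12-\sqrt{(L-1)(2\nu-L)+\frac14}\right\}.\label{eq-R2}
\end{align}
\hfill$\square$
\end{theorem}
The first term of \eqref{eq-R2} is the many-user MN load for private caches of size $LM$. For $LM\geq N/2$ and large $N$ it is a known lower bound \cite[Theorem~4]{YMA2}. It is the larger term only on the first segment of $R_1$. Theorem~\ref{th-con} is proved in Appendix~\ref{app-con}, and the following consequence in Appendix~\ref{app-opt}.

\begin{theorem}\rm\label{th-opt}
For every $L\geq2$ the following hold.
\begin{enumerate}
\item At every corner point \eqref{eq-corner}, and on the whole first segment $\nu\le L^2/(L-1)$,
\begin{align*}
\lim_{K\to\infty}\Rlin=R_1(\nu)=R_2(\nu).
\end{align*}
\item $R_1(\nu)-R_2(\nu)\le\frac{1}{8(L-1)}$ for all $\nu\le5L-6$.
\item $R_1(\nu)\le\frac98R_2(\nu)$ for all $\nu$.\hfill$\square$
\end{enumerate}
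\end{theorem}
Dividing \eqref{eq-R2} by $\nu$ and using the second statement gives the tradeoff for large access degree.
\begin{corollary}\rm\label{cor-circle}
Fix $\gamma=LM/N\in(1/5,1]$. If $K\to\infty$ and then $L\to\infty$, the upper and lower limits of $\frac MN\Rlin$ both equal
\begin{align*}
1-\sqrt{1-(1-\gamma)^2}.
\end{align*}
\hfill$\square$
\end{corollary}
For nonlinear placements, the argument of \cite{YMA2} applied to consecutive users shows that \eqref{eq-Phi} remains valid for large $N$. The short proof is in Appendix~\ref{app-general}.
\begin{proposition}\rm\label{pro-general}
If $K\geq\nu$, then $R^\star\geq\Phi(\nu)-\nu^2/(2N)$.\hfill$\square$
\end{proposition}

We now compare these results. At a corner point \eqref{eq-corner} with $\ell\geq1$ we have $g=\ell+R_1$ and $R_1\le\ell$. Hence $\frac{R_1}{g}\le\frac12$ and $\frac{R_1+1}{g+1}\le\frac23$. Substituting $\ell=g-R_1$ into $2\lambda R_1=\ell(\ell+1)$ gives
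\begin{align}
R_1=\frac{g(g+1)+R_1(R_1+1)}{2\nu}\le\frac23\cdot\frac{g(g+1)}{\nu}.\label{eq-identity}
\end{align}
\begin{itemize}
\item Comparison to Lemmas~\ref{le-CWLZC} and~\ref{le-WWCC}. By \eqref{eq-identity}, $R_1<R_{\rm WWCC}<R_{\rm CWLZC}$ at these points for every $t\geq3$. On the scale of Corollary~\ref{cor-circle}, $R_{\rm CWLZC}$ becomes $1-\gamma$, $R_{\rm WWCC}$ becomes $(1-\gamma)^2$, and $\Phi$ becomes $(1-\gamma)^2/2$. So $R_{\rm WWCC}$ exceeds the optimum by the factor $1+\sqrt{\gamma(2-\gamma)}$, which lies between $1.6$ and $2$.
\item Comparison to Proposition~\ref{pro-general}. By \eqref{eq-Phi} and \eqref{eq-identity}, at these points and for $N\to\infty$ the scheme is within a factor of $4/3$ of $R^\star$. On the scale of Corollary~\ref{cor-circle} the factor is $2/(1+\sqrt{\gamma(2-\gamma)})$, which is below $1.072$ for $\gamma\geq1/2$.
\end{itemize}
Table~\ref{tab} lists some values.
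\begin{table}[!htbp]
\centering
\caption{Loads and lower bounds as $K\to\infty$.}\label{tab}
\begin{tabular}{|cc|cc|cc|c|}
\hline
$L$&$N/M$&$R_{\rm CWLZC}$&$R_{\rm WWCC}$&$R_1$&$R_2$&$\Phi$\\ \hline
3&6.5&3.5&2.42&1.5&1.5&1.23\\
3&9&6&4.67&3&3&2.33\\
3&18&15&13.33&10&9.36&6.67\\
11&16&5&1.88&1&1&0.94\\
11&49&38&30.24&19&19&15.12\\ \hline
\end{tabular}
\end{table}

\subsection{Sketch of the proposed scheme in Theorem~\ref{th-ach}}
Take $L=3$ and $\nu=9$. Each file is a vector of nine symbols from a ring of characteristic $2$. Cache-node $i$ stores one linear combination $\mathbf A_iW_n$ of each file, and any nine of these combinations determine the file. The scheme has two steps.

{\bf Step 1: private links.} The ring and the $\mathbf A_i$ are chosen to have the following property. Let the server pick, for each cache-node, any one linear combination of file symbols, called an \emph{update}. Then a single broadcast of the size of one file lets each user compute the updates of the cache-nodes it reads. Thus $R$ updates per cache-node cost load $R$, whatever $K$ is. Sending each user its six missing symbols in this way would cost load $6$, as in Lemma~\ref{le-CWLZC}.

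{\bf Step 2: alignment.} Write $w_k^i=\mathbf A_iW_{d_k}$. User $k$ knows all symbols with superscript $k$, $k+1$ or $k+2$. For each $a$ the server forms
\begin{align*}
P_a&=w_a^{a+4}+w_{a+2}^{a}&&\text{for cache-node }a+2,\\
Q_a&=w_a^{a+5}+w_{a+3}^{a}+w_{a+2}^{a+1}&&\text{for cache-node }a+2,\\
Q'_a&=w_a^{a+5}+w_{a+3}^{a}+w_{a+1}^{a+4}&&\text{for cache-node }a+3.
\end{align*}
From $P_a$, user $a$ gets $w_a^{a+4}$ and user $a+2$ gets $w_{a+2}^a$. From $Q_a$, user $a$ gets $w_a^{a+5}$. From $Q'_a$, user $a+3$ gets $w_{a+3}^a$. Users $a+1$ and $a+2$ see both $Q_a$ and $Q'_a$. In the sum $Q_a+Q'_a=w_{a+1}^{a+4}+w_{a+2}^{a+1}$ the interference cancels, and each of them gets its own term. Altogether user $k$ holds $w_k^{k-3},\ldots,w_k^{k+5}$ and recovers its file. There are three updates per cache-node, so the load is $3=R_2(9)$.

\section{Proof of Theorem~\ref{th-ach}}\label{sec-scheme}
We may assume that $\nu$ is rational, since $R_1$ is continuous and memory may be left unused. The scheme is built from the following combinatorial object.

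\begin{definition}\rm\label{def-bal}
An \emph{interval of span $s\geq1$} is a set $[a:a+s]\subset\mathbb Z$. A \emph{slot} is a pair $(k,j)$ with $k\in[\lambda]$ and $j\in\mathbb Z\setminus\{k\}$. Let $(n_s)_{s\geq1}$ be a finitely supported sequence of nonnegative rationals, and give mass $n_s$ to each interval of span $s$ that meets $[\lambda]$. The sequence is \emph{$g$-balanced} if the mass of each such interval $\mathcal I$ can be split, in rational portions, among the slots $(k,j)$ with $k,j\in\mathcal I$ so that
\begin{itemize}
\item[C1.] each slot receives at most $1$;
\item[C2.] for each $k\in[\lambda]$, the slots $(k,\cdot)$ together receive exactly $g$.\hfill$\square$
\end{itemize}
\end{definition}
Exactly $\lambda+s$ intervals of span $s$ meet $[\lambda]$, so a $g$-balanced sequence satisfies
\begin{align}
\sum_sn_s(\lambda+s)=\lambda g.\label{eq-count}
\end{align}

\begin{proposition}\rm\label{pro-fund}
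Let $(n_s)$ be $g$-balanced with $n_s=0$ for $s>D$, and let $K\geq L+2D$. Then at $N/M=L+g$ there is a linear scheme with load $R=g-\sum_sn_s$.\hfill$\square$
\end{proposition}
The next three subsections prove Proposition~\ref{pro-fund}. Let $z$ be a common denominator of $g$, the $n_s$ and all the portions. Let $q>KL\nu z$ be a power of $2$.

\subsection{Placement strategy for cache-nodes}
Take variables $\epsilon_{i,a,b}$ with $i\in[K]$, $a\in[z]$, $b\in[\nu z]$. Let $\A$ be the polynomial ring over $\mathbb F_q$ in these variables, modulo all the squares $\epsilon_{i,a,b}^2$. The square-free monomials form a basis of $\A$ over $\mathbb F_q$. The ring is local, and a square matrix over $\A$ is invertible if and only if its constant part is invertible over $\mathbb F_q$. Since the characteristic is $2$, the partial derivative $\partial_{i,a,b}$ with respect to $\epsilon_{i,a,b}$ is a well-defined $\mathbb F_q$-linear map on $\A$, and it obeys the product rule.

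Let $[\mathbf G_1;\ldots;\mathbf G_K]$ be a $Kz\times\nu z$ Vandermonde matrix over $\mathbb F_q$, cut into blocks of $z$ rows. Any $\nu z$ or fewer of its rows are independent. Define the $z\times\nu z$ matrix $\mathbf A_i$ over $\A$ by
\begin{align*}
\mathbf A_i(a,b)=\mathbf G_i(a,b)+\epsilon_{i,a,b}.
\end{align*}
Each file is divided into $z$ \emph{parts}, and each part is a column vector in $\A^{\nu z}$. Thus $F=\nu z^22^{K\nu z^2}$. Cache-node $i$ stores $\mathbf A_i\mathbf w$ for every part $\mathbf w$ of every file. This placement is linear and has memory ratio $1/\nu$.

\subsection{Updates retrievable by users}
The next lemma is Step 1 of the sketch. It adapts the MN delivery \cite{MN}, with monomials in place of subsets of users. That the MN delivery can carry linear combinations of files was shown in \cite{WSJTC}.

\begin{lemma}\rm\label{le-update}
For each $i\in[K]$ let $\mathbf m_i=\sum_{\mathbf w}\mathbf C_{i,\mathbf w}\mathbf w\in\A^z$, where $\mathbf w$ runs over all parts of all files and the $\mathbf C_{i,\mathbf w}$ are arbitrary known $z\times\nu z$ matrices over $\A$. There is one vector $\mathbf x\in\A^{\nu z}$ such that, for every $i$, $\mathbf m_i$ can be computed from $\mathbf x$ and $Z_i$.
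\end{lemma}
\begin{proof}
With derivatives acting entrywise, let
\begin{align*}
\mathbf x=\sum_{\mathbf w}\sum_{j,a,b}\mathbf C_{j,\mathbf w}(a,b)\,\partial_{j,a,b}\mathbf w .
\end{align*}
The product rule gives $\mathbf A_i\,\partial_{j,a,b}\mathbf w=\partial_{j,a,b}(\mathbf A_i\mathbf w)+(\partial_{j,a,b}\mathbf A_i)\mathbf w$. The matrix $\partial_{j,a,b}\mathbf A_i$ is zero for $j\ne i$. For $j=i$ its only nonzero entry is a $1$ at position $(a,b)$. Hence
\begin{align*}
\mathbf A_i\mathbf x=\mathbf m_i+\sum_{\mathbf w}\sum_{j,a,b}\mathbf C_{j,\mathbf w}(a,b)\,\partial_{j,a,b}(\mathbf A_i\mathbf w),
\end{align*}
and the last sum is a function of $Z_i$.
\end{proof}

\subsection{Delivery strategy}
The $z$ parts are treated separately and in the same way. Let $\mathbf w_k$ be the part of $W_{d_k}$ under consideration.

User $k$ knows $\mathbf U_k\mathbf w_k$, where $\mathbf U_k=[\mathbf A_k;\ldots;\mathbf A_{k+\lambda}]$. This matrix can be completed by constant rows to an invertible one. So it has a right inverse $\mathbf V_k$, and its kernel $\mathcal N_k$ is a free $\A$-module of rank $gz$. Moreover, $\mathcal N_k$ has a basis whose constant parts form a basis of the kernel of $[\mathbf G_k;\ldots;\mathbf G_{k+\lambda}]$. It suffices for user $k$ to learn
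\begin{align}
\mathbf v^*_k=\mathbf w_k-\mathbf V_k\mathbf U_k\mathbf w_k\in\mathcal N_k.\label{eq-missing}
\end{align}
Let $\mathcal N=\mathcal N_1\oplus\cdots\oplus\mathcal N_K$. An element of $\mathcal N$ is \emph{supported on} a set of users if its other components are zero.

For $0<|j-k|\le D$, put $c(k,j)=j$ if $j<k$, and $c(k,j)=j+\lambda$ if $j>k$. User $j$ reads cache-node $c(k,j)$. Because $K\geq L+2D$, for fixed $k$ these cache-nodes are distinct, and user $k$ reads none of them.

To each of the $K$ cyclic intervals $[a:a+s]$ of users we attach $zn_s$ \emph{checks}. A check $\chi$ on the interval $\mathcal I$ is a linear form on $\mathcal N$ of the shape
\begin{align}
\chi(\mathbf v)=\sum_{k\in\mathcal I}\ \sum_{j\in\mathcal I\setminus\{k\}}\boldsymbol\xi_{\chi,k,j}\,\mathbf A_{c(k,j)}\mathbf v_k,\label{eq-check}
\end{align}
with row vectors $\boldsymbol\xi_{\chi,k,j}\in\mathbb F_q^z$. We say that $\chi$ \emph{meets} a set of users if $\mathcal I$ does. The checks define a tail-biting convolutional code, and \eqref{eq-count} is the familiar relation between the degrees of such a code and its dual \cite{Forney}. Let $\cJ_i=[i-\lambda+1:i]$.

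\begin{lemma}\rm\label{le-generic}
The vectors $\boldsymbol\xi_{\chi,k,j}$ can be chosen so that, for every $i$, the checks meeting $\cJ_i$ form an isomorphism from $\bigoplus_{k\in\cJ_i}\mathcal N_k$ onto $\A^{\lambda gz}$.
\end{lemma}
\begin{proof}
By \eqref{eq-count}, exactly $\lambda gz$ checks meet $\cJ_i$, so the map has a square matrix. The constant term of its determinant is a polynomial over $\mathbb F_q$, of degree at most $\lambda gz$, in the entries of the $\boldsymbol\xi$'s. We show that this polynomial is nonzero.

Shift the indices so that $\cJ_i=[\lambda]$. Multiplied by $z$, the splitting in Definition~\ref{def-bal} assigns to each check meeting $[\lambda]$ a slot $(k,j)$ inside its interval. Specialize that check to a single row of $\mathbf A_{c(k,j)}$ applied to $\mathbf v_k$. By C1, checks with the same slot can be given different rows. By C2, each $\mathbf v_k$ is then tested by exactly $gz$ rows. Their constant parts are distinct rows of the Vandermonde matrix outside $[\mathbf G_k;\ldots;\mathbf G_{k+\lambda}]$, and together with that block they form an invertible matrix. So the specialized matrix is block diagonal with invertible blocks.

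The product of the $K$ polynomials is therefore nonzero. Its degree is less than $q$, so it is nonzero at some point over $\mathbb F_q$.
\end{proof}

Fix such a choice. The users who read cache-node $i$ are $[i-\lambda:i]=\cJ_{i-1}\cup\cJ_i$. Let $\mathcal Y_i$ consist of the elements of $\mathcal N$ that are supported on $[i-\lambda:i]$ and on which all checks vanish.

A check $\chi$ on $[a:b]$ meets $\cJ_i$ exactly for $i\in[a:b+\lambda-1]$. For each such $i$, Lemma~\ref{le-generic} gives a unique $\mathbf t_{\chi,i}$ supported on $\cJ_i$ at which $\chi$ equals $1$ and all other checks vanish. These elements have two consequences.

First, the checks meeting $[i-\lambda:i]$ define a surjective map on $\bigoplus_{k\in[i-\lambda:i]}\mathcal N_k$. Its kernel $\mathcal Y_i$ is a direct summand of a free module over a local ring, and is therefore free. By \eqref{eq-count}, its rank is
\begin{align}
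Lgz-z\sum_sn_s(L+s)=z\Big(g-\sum_sn_s\Big)=zR.\label{eq-rank}
\end{align}

Second, $\mathbf t_{\chi,i}-\mathbf t_{\chi,i-1}\in\mathcal Y_i$ whenever both terms are defined. So modulo $\mathcal Y=\sum_i\mathcal Y_i$, the class $\mathbf t_\chi$ of $\mathbf t_{\chi,i}$ does not depend on $i$. An element $\mathbf v$ supported on $\cJ_i$ equals $\sum_\chi\chi(\mathbf v)\mathbf t_{\chi,i}$, where the sum is over the checks meeting $\cJ_i$. By linearity,
\begin{align}
\mathbf v\equiv\sum_\chi\chi(\mathbf v)\,\mathbf t_\chi\pmod{\mathcal Y}\qquad\text{for all }\mathbf v\in\mathcal N.\label{eq-mod}
\end{align}

We apply this to $\mathbf v^*=(\mathbf v_1^*,\ldots,\mathbf v_K^*)$. Let $\chi$ be a check on $[a:b]$. By \eqref{eq-missing} and \eqref{eq-check}, $\chi(\mathbf v^*)$ is a fixed $\A$-linear combination of entries of the vectors $\mathbf A_i\mathbf w_k$ with $i\in[a:b+\lambda]$. Thus
\begin{align*}
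\chi(\mathbf v^*)=\sum_{i=a}^{b+\lambda}\alpha_{\chi,i},
\end{align*}
where $\alpha_{\chi,i}$ is an $\A$-linear function of $Z_i$. Extend the notation by $\mathbf t_{\chi,b+\lambda}=\mathbf t_{\chi,b+\lambda-1}$, and put $\mathbf p_i=\sum_\chi\alpha_{\chi,i}\mathbf t_{\chi,i}$, summing over the checks that meet $[i-\lambda:i]$. Then $\mathbf p_i$ is supported on $[i-\lambda:i]$ and can be computed from $Z_i$. By \eqref{eq-mod},
\begin{align}
\mathbf v^*=\sum_{i\in[K]}(\mathbf p_i+\mathbf y_i)\qquad\text{for some }\mathbf y_i\in\mathcal Y_i.\label{eq-decomp}
\end{align}
The difference $\mathbf v^*-\sum_i\mathbf p_i$ is an $\A$-linear function of $(\mathbf w_1,\ldots,\mathbf w_K)\in\A^{K\nu z}$. Choosing the decomposition on a basis of this module makes each $\mathbf y_i$ an $\A$-linear function too.

The update of cache-node $i$ consists of the $zR$ coordinates of $\mathbf y_i$ in a basis of $\mathcal Y_i$; see \eqref{eq-rank}. Over all $z$ parts this is $z^2R$ elements of $\A$, which the server delivers by $zR$ uses of Lemma~\ref{le-update}. Each use costs $1/z$ of a file, so the load is $R$. Only the terms with $i\in[k:k+\lambda]$ contribute to the $k$-th component of \eqref{eq-decomp}, and user $k$ knows all of them. Hence it recovers $\mathbf v_k^*$ and then $\mathbf w_k$. This proves Proposition~\ref{pro-fund}.

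\subsection{Balanced sequences for $N/M\le5L-6$}
\begin{lemma}\rm\label{le-bal}
For $\ell\in[0:2\lambda-1]$, the sequence with $n_s=1$ for $s\le\ell$ and $n_s=0$ otherwise is $g$-balanced with $g=\ell+\frac{\ell(\ell+1)}{2\lambda}$.
\end{lemma}
\begin{proof}
The total mass is $\sum_{s=1}^\ell(\lambda+s)=\lambda g$.

Suppose first that $\ell\le\lambda$. We let an interval send mass only to slots formed by its two endpoints, so that C1 holds automatically. Let $\mathcal T\subseteq[\lambda]$. Two elements of $\mathcal T$ at distance at most $\ell$ are at most $\ell$ places apart in the increasing order of $\mathcal T$. So the number of intervals with both endpoints in $\mathcal T$ is at most
\begin{align*}
\sum_{s=1}^\ell(|\mathcal T|-s)^+\le\frac{|\mathcal T|}{\lambda}\sum_{s=1}^\ell(\lambda-s)=(2\ell-g)|\mathcal T|.
\end{align*}
Each point is an endpoint of $2\ell$ intervals, so at least $g|\mathcal T|$ intervals have an endpoint in $\mathcal T$. By Hall's theorem, applied after clearing denominators, every $k\in[\lambda]$ can be given mass $g$ from the intervals with endpoint $k$. This uses all the mass, and C2 holds.

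Now suppose that $\lambda<\ell\le2\lambda-1$. An interval with exactly one endpoint $k\in[\lambda]$, and other endpoint $j$, sends its mass to $(k,j)$. This gives $2\ell-\lambda+1$ to every $k$. There remain the $\lambda(\lambda-1)$ inner slots, those with $k,j\in[\lambda]$. Each interval $[k:j]\subseteq[\lambda]$ sends $\frac12$ to $(k,j)$ and $\frac12$ to $(j,k)$. The remaining intervals contain $[0:\lambda+1]$, and their number is $\binom{\ell-\lambda+1}{2}\le\binom\lambda2$. We spread their mass evenly over the inner slots, which adds at most $\frac12$ to each. Thus C1 holds. Every $k$ receives the same total, which must be $g$.
\end{proof}
By Proposition~\ref{pro-fund}, these sequences give the corner points \eqref{eq-corner}. A rational convex combination of balanced sequences is balanced for the same combination of the values of $g$, and the load $g-\sum_sn_s$ is linear. This gives the segments between the corner points. Between the points $\ell-1$ and $\ell$ we have $D=\ell$ and $\nu\geq L+\ell-1$, so $L+2D\le2\nu\le K$. This proves Theorem~\ref{th-ach} for $\nu\le5L-6$.

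\section{Further Construction for Small Caches}\label{sec-small}
At $\ell=2\lambda-1$ every slot with $|j-k|\le\ell$ is full. To continue, we add checks whose spans grow geometrically. For $p\geq1$, list the numbers $2^em$ with $e\in[0:p]$ and $m\in[2\lambda:3\lambda-1]$ as $\kappa_1<\cdots<\kappa_{(p+1)\lambda}$. Then $\kappa_k=2\lambda-1+k$ for $k\in[\lambda]$, and $\kappa_m=2\kappa_{m-\lambda}$ for $m>\lambda$.

\begin{lemma}\rm\label{le-dyadic}
Let $n_s=1$ if $s\le2\lambda-1$ or $s=\kappa_m-\lambda$ for some $m>\lambda$, and let $n_s=0$ otherwise. This sequence is $g$-balanced with $g=2^p(5\lambda-1)-L$.
\end{lemma}
\begin{proof}
Treat the spans $s\le2\lambda-1$ as in Lemma~\ref{le-bal}. This uses only slots with $|j-k|\le2\lambda-1$ and gives $4\lambda-2$ to each $k$.

For $m>\lambda$, the intervals of span $\kappa_m-\lambda$ that meet $[\lambda]$ are $[b-\kappa_m+\lambda:b]$ with $b\in[\kappa_m]$. If $b>\kappa_m/2=\kappa_{m-\lambda}$, there is a unique $k\in[\lambda]$ with
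\begin{align*}
\kappa_{m-\lambda+k-1}<b\le\kappa_{m-\lambda+k},
\end{align*}
and we send the mass of the interval to the slot $(k,b)$. The interval contains $k$, because $k<b\le\kappa_m-(\lambda-k)$. As $m$ varies, each slot $(k,b)$ with $\kappa_k<b\le2^p\kappa_k$ is used exactly once. These slots have $b-k\geq2\lambda$, so they were empty. Thus $k$ receives $(2^p-1)(2\lambda-1+k)$.

The reflection $x\mapsto\lambda+1-x$ exchanges the intervals having $b>\kappa_m/2$ with those having $b\le\kappa_m/2$. We treat the latter by the reflected rule. It uses slots with $k-j\geq2\lambda$ and gives $(2^p-1)(3\lambda-k)$ to $k$. In total, each $k$ receives $4\lambda-2+(2^p-1)(5\lambda-1)=g$.
\end{proof}
Here $\sum_sn_s=(p+2)\lambda-1$, so Proposition~\ref{pro-fund} gives the points \eqref{eq-dyadic}. Convex combinations again give the segments. Between the points $p-1$ and $p$ we have $D=2^p(3\lambda-1)-\lambda$, so
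\begin{align*}
L+2D\le2^{p+1}(3\lambda-1)\le3\cdot2^{p-1}(5\lambda-1)\le3\nu\le K.
\end{align*}
This completes the proof of Theorem~\ref{th-ach}.

\section{Conclusion}\label{sec-conclusion}
We determined the many-user load of cyclic multiaccess coded caching under linear placement. The result is exact at the corner points with $N/M\le5L-6$ and within a factor of $9/8$ everywhere. For large access degree and $LM/N>1/5$ the tradeoff is a circular arc.

The exact load remains open for smaller caches, for a given finite $K$, and for nonlinear placements. We also do not know whether a practical subpacketization suffices, since ours is exponential in $K$. Lemma~\ref{le-update} does not use the cyclic topology, so it may be useful for planar and irregular networks.

\appendices
\section{Proof of Theorem~\ref{th-con}}\label{app-con}
Consider a scheme with linear placement and load $R$. We may assume that $R\le\nu$. We first arrange the linear functions of the library in a chain, according to how much the broadcast says about them. We then let consecutive users decode, as in \cite{WTP,YMA2}, while a genie reveals more and more of this chain.

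\subsection{A chain of subspaces}
\begin{lemma}\rm\label{le-chain}
Fix $\beta_0>0$ and an integer $n\geq L$. There are step functions $h$, $u_0,\ldots,u_n$ and $y_{L-1},\ldots,y_n$ on $(-\infty,\beta_0]$, all zero on $(-\infty,0]$ and with $u_0=y_{L-1}=0$, such that
\begin{itemize}
\item[P1.] $0\le h\le1$ and $\int_0^{\beta_0}(1-h)\le R$;
\item[P2.] $0\le u_k-u_{k-1}\le1/\nu$ and $u_k\geq k(u_k-u_{k-1})-o(1)$ for $k\in[n]$;
\item[P3.] $y_k-y_{k-1}\geq h-u_k-o(1)$ for $k\in[L:n]$;
\item[P4.] $y_k(\beta)-y_k(\beta')\le\beta u_k(\beta)-\beta'u_k(\beta')-\int_{\beta'}^\beta u_k+o(1)$ for $k\in[L:n]$ and $\beta'\le\beta\le\beta_0$.
\end{itemize}
The terms $o(1)$ tend to zero as $K\to\infty$, at a rate that depends only on $L$, $\nu$, $\beta_0$ and $n$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the $NF$-dimensional space of linear forms on the library. We identify a subspace $\cQ\subseteq\mathcal E$ with the random variable listing the values of its forms, which has entropy $\dim\cQ$. Cache-node $i$ and file $j$ correspond to subspaces $\cZ_i$ and $\mathcal W_j$. Put
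\begin{align*}
\rho(\cQ)=\frac{\dim\cQ}{NF},\qquad x_{\mathbf d}(\cQ)=\frac{I(X_{\mathbf d};\cQ)}{F}\in[0,R].
\end{align*}
Then $\rho(\cZ_i)\le1/\nu$ and $\rho(\mathcal W_j)=1/N$. The function $x_{\mathbf d}$ is increasing. Since $\cQ\cap\cQ'$ is a function of each of $\cQ$ and $\cQ'$, the entropy $H(\cQ|X_{\mathbf d})$ is submodular. Hence $x_{\mathbf d}$ is supermodular:
\begin{align}
x_{\mathbf d}(\cQ)+x_{\mathbf d}(\cQ')\le x_{\mathbf d}(\cQ+\cQ')+x_{\mathbf d}(\cQ\cap\cQ').\label{eq-super}
\end{align}
Averages over $\mathbf d$ inherit both properties.

{\bf Step 1: an arc of users whose requests matter little.} Let the requests be independent and uniform on $[N]$. Take $m=\lfloor\sqrt K\rfloor$ disjoint arcs of $m$ consecutive users each. For $i\in[0:m]$, let $x_i(\cQ)$ be the conditional expectation of $x_{\mathbf d}(\cQ)$ given the requests in the first $i$ arcs. For $\beta\geq0$ put
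\begin{align*}
\phi_i(\beta)=\max_{\cQ}\,[x_i(\cQ)-\beta\rho(\cQ)]\in[0,R].
\end{align*}
The numbers $\E\int_0^{\beta_0}(\phi_i-\phi_{i-1})$, $i\in[m]$, add up to at most $\nu\beta_0$. So we can fix an index $i$ and the requests in the first $i-1$ arcs such that, conditioned on these requests,
\begin{align*}
\int_0^{\beta_0}\Delta\le\frac{\nu\beta_0}{m},\qquad\text{where }\Delta=\E\phi_i-\phi_{i-1}.
\end{align*}
All expectations below are conditioned in this way. Write $x=x_{i-1}$ and $\phi=\phi_{i-1}$, which are now deterministic, and write $x'=x_i$. We have $\E x'(\cQ)=x(\cQ)$ for each fixed $\cQ$, so $\Delta\geq0$. Also $\Delta(0)=0$, because $\mathcal E$ is a maximizer at $\beta=0$. As a difference of two nonincreasing $1$-Lipschitz functions, $\Delta$ is $1$-Lipschitz. Hence $\Delta(\beta)^2/2\le\int_0^\beta\Delta$, and
\begin{align}
\Delta(\beta)\le\varepsilon:=\sqrt{2\nu\beta_0/m}=o(1)\qquad\text{for }0\le\beta\le\beta_0.\label{eq-eps}
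\end{align}

{\bf Step 2: the chain.} The function $f_\beta=x-\beta\rho$ is supermodular, so the sum of two maximizers is a maximizer. Let $\cQ_\beta$ be the largest maximizer. Then $\cQ_\beta=\mathcal E$ for $\beta\le0$. For $\beta'<\beta$,
\begin{align*}
f_{\beta'}(\cQ_\beta+\cQ_{\beta'})-f_{\beta'}(\cQ_{\beta'})\geq f_{\beta'}(\cQ_\beta)-f_{\beta'}(\cQ_\beta\cap\cQ_{\beta'})\geq f_{\beta}(\cQ_\beta)-f_{\beta}(\cQ_\beta\cap\cQ_{\beta'})\geq0,
\end{align*}
so $\cQ_\beta\subseteq\cQ_{\beta'}$. Such chains are known as principal partitions \cite{Fujishige} or Harder--Narasimhan filtrations \cite{HN}. Put $h(\beta)=1-\rho(\cQ_\beta)$. The function $\phi$ is piecewise linear with slope $-\rho(\cQ_\beta)$. Therefore $\int_0^{\beta_0}(1-h)=\phi(0)-\phi(\beta_0)\le R$, which is P1.

Independently of the requests, choose $a$ uniformly among the users for which $[a:a+n-1]$ lies in the $i$-th arc. Define
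\begin{align*}
\cZ^{(k)}&=\cZ_a+\cdots+\cZ_{a+k-1},& u_k(\beta)&=\E\big[\rho(\cZ^{(k)}+\cQ_\beta)-\rho(\cQ_\beta)\big],\\
\cP_k&=\cZ^{(k)}+\mathcal W_{d_a}+\cdots+\mathcal W_{d_{a+k-L}}\quad(k\geq L),& y_k(\beta)&=\E\big[x'(\cP_k+\cQ_\beta)-x'(\cQ_\beta)\big],
\end{align*}
with $\cZ^{(0)}=\cP_{L-1}=0$.

{\bf Step 3: P2.} The difference $u_k-u_{k-1}$ is the expected increase of $\rho$ when $\cZ_{a+k-1}$ is added to $\cQ_\beta$ and the $k-1$ preceding cache-nodes. It lies in $[0,1/\nu]$. For $j\le k$, keeping only the $j-1$ nearest preceding cache-nodes cannot make the increase smaller. A shift of $a$ by $k-j$ changes an expectation by $O(n/m)$. So $u_k-u_{k-1}\le u_j-u_{j-1}+o(1)$. Summing over $j\in[k]$ gives P2.

{\bf Step 4: P3.} Let $j=a+k-L$ and $\cQ=\cP_{k-1}+\cZ^{(k)}+\cQ_\beta$, so that $\cP_k+\cQ_\beta=\cQ+\mathcal W_{d_j}$. Since $\cQ$ contains all the cache-nodes of user $j$,
\begin{align*}
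x_{\mathbf d}(\cQ+\mathcal W_{d_j})-x_{\mathbf d}(\cQ)=I(X_{\mathbf d};W_{d_j}|\cQ)/F=H(W_{d_j}|\cQ)/F.
\end{align*}
The request $d_j$ is uniform and independent of the subspace $\cQ$, and $\sum_{l=1}^NH(W_l|\cQ)\geq NF(1-\rho(\cQ))$. So the expectation of the right side is at least $1-\E\rho(\cQ)\geq h-u_k-n/N$. The subspaces involved depend only on $a$ and the requests in the $i$-th arc, so in expectation $x_{\mathbf d}$ may be replaced by $x'$. As $\cQ\supseteq\cP_{k-1}+\cQ_\beta$ and $N\geq K$, P3 follows.

{\bf Step 5: P4.} We may assume that $0\le\beta'<\beta$. Let $\tilde u(\beta)=\E[\rho(\cP_k+\cQ_\beta)-\rho(\cQ_\beta)]$. This function is nondecreasing, takes values in $[0,1]$, and is within $n/N$ of $u_k$. Put $\cQ=(\cP_k+\cQ_\beta)\cap\cQ_{\beta'}$. By \eqref{eq-eps},
\begin{align*}
\E[x'(\cQ)-\beta\rho(\cQ)]\le\E\phi_i(\beta)\le\E x'(\cQ_\beta)-\beta\rho(\cQ_\beta)+\varepsilon .
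\end{align*}
Apply \eqref{eq-super} to $\cP_k+\cQ_\beta$ and $\cQ_{\beta'}$, whose sum is $\cP_k+\cQ_{\beta'}$. We obtain
\begin{align*}
y_k(\beta)-y_k(\beta')&\le\E[x'(\cQ)-x'(\cQ_\beta)]\le\beta\,\E[\rho(\cQ)-\rho(\cQ_\beta)]+\varepsilon\\
&=\beta\big(\tilde u(\beta)-\tilde u(\beta')\big)+\varepsilon=\beta\tilde u(\beta)-\beta'\tilde u(\beta')-(\beta-\beta')\tilde u(\beta')+\varepsilon.
\end{align*}
Now cut $[\beta',\beta]$ into $J=\lceil\varepsilon^{-1/2}\rceil$ equal pieces, apply this inequality to each, and add. The resulting Riemann sum is within $\beta_0/J$ of $\int_{\beta'}^\beta\tilde u$. The total error is $\beta_0/J+J\varepsilon=o(1)$, which gives P4.
\end{proof}

\subsection{The first term of \eqref{eq-R2}}
Take $n=L$ and any $\beta_0>\nu$, and let $U(\beta)=\int_0^\beta u_L$. By P3, and P4 with $\beta'=0$, we have $h\le(\beta+1)u_L-U+o(1)$. That is, almost everywhere,
\begin{align*}
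\frac{h(\beta)}{(\beta+1)^2}\le\frac{d}{d\beta}\frac{U(\beta)}{\beta+1}+o(1).
\end{align*}
We integrate over $[0,\beta_0]$. The right side gives at most $L/\nu+o(1)$, by P2. By P1, and because the weight $(\beta+1)^{-2}$ is decreasing, the left side gives at least $\int_R^{\beta_0}(\beta+1)^{-2}d\beta$. Hence
\begin{align*}
\frac1{R+1}-\frac1{\beta_0+1}\le\frac L\nu+o(1).
\end{align*}
Since $\beta_0$ can be arbitrarily large, $R\geq\nu/L-1-o(1)$.

\subsection{The second term of \eqref{eq-R2}}
Define real numbers $\ell,r\geq0$ by
\begin{align}
\nu=L+\ell+r,\qquad r=\frac{\ell(\ell+1)}{2\lambda}.\label{eq-lr}
\end{align}
Then $(L+\ell-\frac12)^2=\lambda(2\nu-L)+\frac14$, so $r$ is the second term of \eqref{eq-R2}. If $\ell\le1$, then $\lambda r\le\ell$, and so $r\le(\ell+r)/L=\nu/L-1$. We may therefore assume that $\ell\geq1$. Put
\begin{align*}
\tau=L+\ell-\tfrac12,\qquad w=\frac\nu\tau>1,\qquad\delta=2w-1,\qquad\beta_0=\delta\ell+(w-1)L.
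\end{align*}
Apply Lemma~\ref{le-chain} with this $\beta_0$ and an integer $n\geq L+\beta_0/w$. Let $\theta$ be uniform on $[0,1]$, let $\E$ now denote expectation over $\theta$, and set
\begin{align*}
\beta_k=\beta_0-w(k-L+1-\theta),\qquad k\in[L:n+1].
\end{align*}
Note that $\beta_{n+1}\le0$. Sum P3 at the points $\beta_k$, regroup, and use P4:
\begin{align}
\sum_{k=L}^n\big[h(\beta_k)-u_k(\beta_k)\big]&\le\sum_{k=L}^n\big[y_k(\beta_k)-y_k(\beta_{k+1})\big]+o(1)\nonumber\\
&\le\sum_{k=L}^n\Big[\beta_ku_k(\beta_k)-\beta_{k+1}u_k(\beta_{k+1})-\int_{\beta_{k+1}}^{\beta_k}u_k\Big]+o(1).\label{eq-path}
\end{align}
By Fubini's theorem,
\begin{align*}
\E\sum_{k=L}^nh(\beta_k)=\frac1w\int_0^{\beta_0}h,\qquad\E\int_{\beta_{k+1}}^{\beta_k}u_k=w\,\E\big[(1-\theta)u_k(\beta_k)+\theta u_k(\beta_{k+1})\big].
\end{align*}
Take expectations in \eqref{eq-path}, use P1, and collect the terms evaluated at each $\beta_k$. This gives
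\begin{align*}
\frac{\beta_0-R}{w}\le{}&\E\big[(\beta_L+w\theta-w+1)\,u_L(\beta_L)\big]\\
&+\sum_{k=L+1}^n\E\big[(\beta_k+w\theta)(u_k-u_{k-1})(\beta_k)-(w-1)u_k(\beta_k)\big]+o(1).
\end{align*}
The coefficient of $u_L$ equals $\beta_0-\delta+2w\theta$. It is nonnegative because $\ell\geq1$, its mean is $\beta_0-w+1$, and $u_L\le L/\nu$. By P2, the $k$-th term of the sum is at most $\frac1\nu\E(\beta_k+w\theta-(w-1)k)^++o(1)$, and
\begin{align*}
\beta_k+w\theta-(w-1)k=\delta\big(\ell-(k-L)\big)+w(2\theta-1).
\end{align*}
Multiplying by $\nu=w\tau$, we obtain
\begin{align}
\tau(\beta_0-R)\le L(\beta_0-w+1)+S+o(1),\qquad S=\sum_{i\geq1}\E\big(\delta(\ell-i)+w(2\theta-1)\big)^+.\label{eq-S}
\end{align}

We claim that $S\le\delta\ell(\ell-1)/2+w/4$. For real $v$,
\begin{align*}
\E\big(v+w(2\theta-1)\big)^+=v^++\frac{((w-|v|)^+)^2}{4w}.
\end{align*}
Let $s\le\frac12$ be the distance from $\ell$ to the nearest integer. Then $\sum_{i\geq1}(\ell-i)^+=\frac{\ell(\ell-1)}2+\frac{s(1-s)}2$. Since $\delta\geq w$, the quadratic term can be nonzero for only two values of $i$, with $|v|=\delta s\le w$ and $|v|=\delta(1-s)$ respectively. Moreover $w-\delta(1-s)=s-(w-1)(1-2s)\le s$. Therefore
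\begin{align*}
S-\frac{\delta\ell(\ell-1)}2\le\frac{\delta s(1-s)}2+\frac{(w-\delta s)^2}{4w}+\frac{s^2}{4w}=\frac w4-\frac{(\delta-1)s^2}{4w}\le\frac w4,
\end{align*}
as claimed. Finally, we substitute into \eqref{eq-S} and use $(w-1)\tau=r+\frac12$ and $\ell(\ell+1)=2\lambda r$:
\begin{align*}
\tau R+o(1)&\geq\frac{\delta\ell^2}2+(w-1)L\Big(\ell+\frac12\Big)-\frac w4=(w-1)\tau\Big(\ell+\frac12\Big)+\frac{\ell^2}2-\frac14\\
&=r\Big(\ell+\frac12\Big)+\frac{\ell(\ell+1)}2=\tau r.
\end{align*}
So $R\geq r-o(1)$, and Theorem~\ref{th-con} is proved.

\section{Proof of Theorem~\ref{th-opt}}\label{app-opt}
Let $\ell$ and $r$ be given by \eqref{eq-lr}. At a corner point \eqref{eq-corner} we have $R_1=r$, and on the first segment we have $R_1=\nu/L-1$. Together with Theorems~\ref{th-ach} and~\ref{th-con}, this proves the first statement.

Let $\nu\le5L-6$. Interpolating \eqref{eq-corner}, we can write
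\begin{align*}
\nu=L+\ell'+R_1,\qquad R_1=\frac{\ell'(\ell'+1)+s(1-s)}{2\lambda},
\end{align*}
where $\ell'\geq0$ is real with fractional part $s$. Comparison with \eqref{eq-lr} shows that $\ell'\le\ell$. Hence $R_1\le r+\frac1{8\lambda}$, which is the second statement. Beyond the first segment $r\geq1/\lambda$, so the third statement also holds in this range.

It remains to prove $8R_1\le9r$ between the points $p$ and $p+1$ of \eqref{eq-dyadic}. Put
\begin{align*}
x=\frac\nu\lambda,\qquad\eta=\frac1\lambda,\qquad c=1+\eta-\frac{\eta^2}4,\qquad\sigma=1+\frac{8}{2^p(5-\eta)}.
\end{align*}
Then $R_1/\lambda=x-p-2-\frac{x}{2^p(5-\eta)}$ and $r/\lambda=x-\frac\eta2-\sqrt{2x-c}$. Since $9\sqrt{2x-c}\le\frac\sigma2(2x-c)+\frac{81}{2\sigma}$,
\begin{align*}
\frac{9r-8R_1}{\lambda}\geq T:=\frac{\sigma c}2-\frac{81}{2\sigma}+16+8p-\frac{9\eta}2 .
\end{align*}
There are three cases.
\begin{itemize}
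\item If $p\geq4$, then $T\geq-40.5+48-4.5>0$.
\item If $\lambda=1$, the values of $T$ for $p=0,1,2,3$ are at least $0.62$, $1$, $1.81$ and $4.19$.
\item If $\lambda\geq2$, replace $\sigma$ by the smaller number $1+8/(5\cdot2^p)$, which lowers $T$. The result is decreasing in $\eta$. At $\eta=\frac12$, its values for $p=0,1,2,3$ are at least $0.04$, $0.54$, $1.82$ and $4.86$.
\end{itemize}
Thus $T>0$ in all cases, which proves the third statement.

\section{Proof of Proposition~\ref{pro-general}}\label{app-general}
For $j\in[\lceil g\rceil]$ let $V_j=(Z_1,\ldots,Z_{j+\lambda},W_{d_1},\ldots,W_{d_{j-1}})$. User $j$ decodes from $X_{\mathbf d}$ and $V_j$, so the chain rule gives
\begin{align*}
RF\geq\sum_jI(X_{\mathbf d};W_{d_j}|V_j)=\sum_jH(W_{d_j}|V_j).
\end{align*}
Average over independent uniform requests. The $j$-th term becomes at least
\begin{align*}
\frac{NF-\E H(V_j)}{N}\geq F\Big(1-\frac{j+\lambda}{\nu}-\frac{j-1}{N}\Big).
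\end{align*}
Summing over $j$ gives $R\geq\Phi(\nu)-\nu^2/(2N)$.

\end{document}
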